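\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\qb}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}
\newcommand{\ve}{\varepsilon}
\newcommand{\X}{\mathcal X}
\newcommand{\W}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sQ}{\mathsf Q}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Diagonal shifts and difference equations for affine Laumon functions of linear quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find a system of non-stationary difference equations for the $K$-theoretic partition function of the linear quiver $U(N)^r$ with a full surface defect, for all $N\geq 2$ and $r\geq 1$. There is one explicit equation for each of the $r+1$ links of the quiver. The corresponding operators commute, and the partition function is their unique normalized common fixed vector. Earlier work proved such an equation for $N=2$, $r=1$ and conjectured one for $r=1$. Our argument starts from the local relation behind the diagonal parameters of the $q$-Hahn vertex model. We extend it to a relation that can be applied at any link, and we propagate its effect to both ends of the quiver.
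\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}
Affine Laumon spaces are moduli spaces of framed parabolic sheaves on $\mathbb P^1\times\mathbb P^1$ \cite{FFNR11}. Equivariant integrals over them are the instanton partition functions of gauge theories with a \emph{full surface defect} \cite{KT11}. It was predicted in \cite{AT10} for $N=2$, and in \cite{KPPW11} for general $N$, that the partition function of a linear quiver with $r$ gauge nodes is an $\widehat{\mathfrak{sl}}_N$ conformal block on a sphere with $r+3$ punctures. If two punctures are placed at $0$ and $\infty$, each of the other $r+1$ should contribute a Knizhnik--Zamolodchikov (KZ) equation. In $K$-theory one expects difference equations instead, as in \cite{FR92}. The problem addressed here is to find these equations and prove them.

The available results concern one gauge node. In cohomology, the KZ equation for $r=1$ was proved in \cite{NT22}, following \cite{Nek17}. In $K$-theory without matter the partition function is governed by the non-stationary $q$-Toda equation, see \cite{BF14}, \cite{Shi19}, \cite{DFK26}. With matter, Shakirov \cite{Sha21} proposed an equation in the case $N=2$, $r=1$, and Awata, Hasegawa, Kanno, Ohkawa, Shakirov, Shiraishi and Yamada \cite{AHK2} proved that the affine Laumon function solves it. The same authors conjectured an equation for $r=1$ and all $N$ \cite[Conjecture 1.6]{AHK3}. For $r\geq 2$ we know of no $K$-theoretic equations in the literature, proved or conjectured.

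We obtain all $r+1$ equations for every $N$ and $r$. The idea comes from integrable probability. Korotkikh \cite{Kor21} showed that the $q$-Hahn vertex model of \cite{Pov13} admits a third family of parameters, which slides past the column parameters by one step in each row. His proof rests on a \emph{local relation}, derived from the deformed Yang--Baxter equation of \cite{BK21}, which expands a product of linear factors with $q$-Hahn weights as coefficients. In our setting the two sliding families are the parameters on the two sides of a link of the quiver. We show that one such slide acts on the partition function by explicit difference operators, and that it can be carried out in two ways. Comparing the two gives the equation attached to the link.

Two further ingredients are borrowed. From \cite{AHK2} we take the strategy of tuning the masses so that the columns of the Young diagrams become finitely many variables, and of returning to generic masses by interpolation. To move along the quiver we use a rank two identity of Lusztig \cite{Lus93}, in the rational function form that goes back to Kajihara and Noumi \cite{KN03}, \cite{Kaj04}. All local identities are proved in Section \ref{localSect}.

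\subsection{Main results: difference equations for linear quivers}\label{defSect}
Fix $N\geq 2$ and $r\geq 1$. A \emph{site} is a pair $(s,n)\in\{0,\dots,r+1\}\times\mathbb Z$ with $n\equiv s \pmod 2$. A \emph{gap} is a pair $(s,m)\in\{1,\dots,r\}\times\mathbb Z$ with $m\not\equiv s\pmod 2$. We call $s$ the \emph{level}. The parameters are indeterminates $q=v^2$, $t$ and $u_{s,n}$, one for each site, subject to $u_{s,n+2N}=tu_{s,n}$. The $u_{0,n}$ and $u_{r+1,n}$ are the masses at the two ends. Gaps carry formal variables $x_{s,m}=x_{s,m+2N}$. Sums and products over $n$ or $m$ run over the $N$ values of the appropriate parity in one period.

For a monomial $w$ set $\br w=w^{1/2}-w^{-1/2}$. For a finite sum of monomials $\chi=\sum n_ww$ with no constant term set $\br\chi=\prod\br w^{n_w}$, and let $\chi^*=\sum n_ww^{-1}$.

A \emph{configuration} $\lambda$ consists of partitions $\lambda^{s,n}=\lambda^{s,n+2N}$ at the sites of levels $1,\dots,r$. The box of $\lambda^{s,n}$ in row $i$ and column $j$ has weight $u_{s,n}q^{j-1}$ and belongs to the gap $(s,n+2i-1)$. Let $V_{s,m}$ be the sum of the weights of the boxes in the gap $(s,m)$, and let $\theta_{s,m}(\lambda)$ be their number. Both are zero for $s=0,r+1$. Put $S_{s,n}=u_{s,n}-(1-q)(V_{s,n+1}-V_{s,n-1})$ and
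\begin{equation}\label{Xdef}
\X(\lambda)=\sum_{s=1}^r\sum_m\left[V_{s,m}\left(\frac{v}{u_{s-1,m}}-\frac1{u_{s,m-1}}\right)+V^*_{s,m}\left(\frac{S_{s+1,m}}{v}-\frac{S_{s,m+1}}{q}\right)\right].
\end{equation}
The \emph{affine Laumon function of the linear quiver} is the formal power series
\[
Z=\sum_\lambda\br{\X(\lambda)}\,x^{\theta(\lambda)},\qquad x^\theta=\prod_{s,m}x_{s,m}^{\theta_{s,m}}.
\]
This is the usual localization sum \cite{KT11}. The terms subtracted in \eqref{Xdef} are the tangent characters of the $r$ affine Laumon spaces at isolated fixed points, so they have no constant term. The other terms are the bifundamental and fundamental matter.

Fix $\sigma\in\{0,\dots,r\}$, which labels the \emph{link} between the levels $\sigma$ and $\sigma+1$. Levels $s\leq\sigma$ are called \emph{lower} and levels $s>\sigma$ \emph{upper}. Let $s^-$ be the neighbor of $s$ that is farther from the link, so $s^-=s-1$ for lower $s$ and $s^-=s+1$ for upper $s$. Let $Z^{(\sigma)}$ be obtained from $Z$ by the substitution
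\[
u_{s,n}\mapsto u_{s,n-2},\qquad x_{s,m}\mapsto x_{s,m-2}\qquad\text{for all } s>\sigma,
\]
which slides the upper part of the quiver by one step.

Below, $\theta$ and $p$ are periodic arrays of nonnegative integers indexed by gaps, extended by zero to the levels $0$ and $r+1$. Set $\br w_k=\prod_{i=0}^{k-1}\br{wq^i}$ for $k\geq0$ and $\br w_{k}=1/\br{wq^{k}}_{-k}$ for $k<0$. Set $\qb wb=\br{wq^{1-b}}_b/\br q_b$ for $b\geq0$ and $\qb wb=0$ for $b<0$. Define
\begin{gather*}
U_{s,n}(\theta)=u_{s,n}\,q^{\theta_{s,n+1}-\theta_{s,n-1}},\qquad
X_n(\theta)=\left(\frac{v\,U_{\sigma,n+1}(\theta)}{U_{\sigma+1,n}(\theta)}\right)^{1/2}\quad(n\equiv\sigma+1),\\
C_\sigma(\theta,p)=\prod_{s=1}^r\prod_m\qb{U_{s^-,m}(\theta+p)\big/vU_{s,m-1}(\theta)}{p_{s,m}-p_{s^-,m-1}}.
\end{gather*}
For $\ve=\pm1$ define operators on formal power series by
\begin{align*}
\sA^\ve_\sigma x^\theta&=\sum_{p\text{ on lower levels}}C_\sigma(\theta,p)\prod_n\big(-X_n(\theta+p)\big)^{\ve p_{\sigma,n}}\,x^{\theta+p},\\
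\sB^\ve_\sigma x^\theta&=\sum_{p\text{ on upper levels}}C_\sigma(\theta,p)\prod_n\big(-v/X_n(\theta+p)\big)^{\ve p_{\sigma+1,n-1}}\,x^{\theta+p}.
\end{align*}
Both are the identity plus terms raising the degree, so they are invertible. Finally, let $\Gamma_\sigma$ and $\sD_\sigma$ be the diagonal operators whose eigenvalues on $x^\theta$ are
\[
\Gamma_\sigma(\theta)=\prod_n\br{X_n(0)^2}_{e_n(\theta)},\qquad \sD_\sigma(\theta)=\left(\frac{\tau_\sigma(\theta)}{\tau_{\sigma+1}(\theta)}\right)^{1/2}.
\]
Here the integer $e_n(\theta)$ is determined by $X_n(\theta)=v^{e_n(\theta)}X_n(0)$, and
\[
\tau_s(\theta)=\prod_m\left(\frac{u_{s,m-1}}{u_{s,m+1}}\right)^{\theta_{s,m}}q^{\theta_{s,m}(\theta_{s,m}-\theta_{s,m+2})},\qquad\text{so that}\quad\tau_0=\tau_{r+1}=1.
\]

\begin{theo}\label{slideTheo}
For every $\sigma\in\{0,\dots,r\}$ and both signs $\ve=\pm1$,
\begin{equation}\label{slideEq}
\Gamma_\sigma\,\sD_\sigma^{\ve}\,\sA_\sigma^\ve\, Z=\sB_\sigma^\ve\, Z^{(\sigma)}.
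\end{equation}
\end{theo}

Eliminating $Z^{(\sigma)}$ between the two signs gives closed equations for $Z$.

\begin{theo}\label{mainTheo}
For $0\leq\sigma\leq r$ let
\[
\sH_\sigma=(\sA^-_\sigma)^{-1}\,\Gamma_\sigma^{-1}\,\sD_\sigma\,\sB^-_\sigma\,(\sB^+_\sigma)^{-1}\,\sD_\sigma\,\Gamma_\sigma\,\sA^+_\sigma.
\]
\begin{enumerate}
\item $\sH_\sigma Z=Z$ for all $\sigma$.
\item $Z$ is the only formal power series with constant term $1$ that satisfies these $r+1$ equations.
\item The operators $\sH_0,\dots,\sH_r$ commute with each other, and their product is the identity.
\end{enumerate}
\end{theo}

To see the relation with the KZ system, write the instanton parameters as $\prod_mx_{s,m}=w_{s-1}/w_s$, where $w_0,\dots,w_r$ are the positions of the punctures. The leading term $\sD_\sigma^2$ of $\sH_\sigma$ multiplies $w_\sigma$ by $t$ and leaves the other positions fixed. For $r=1$ the equation $\sH_1Z=Z$ is the one conjectured in \cite{AHK3}, as we check in Appendix \ref{app}. In that case \cite{AHK3} also identifies the operator with an $R$-matrix. For $r\geq2$ we do not prove a factorization of $\sH_\sigma$ into $R$-matrices in the form of \cite{FR92}, and we do not discuss convergence.

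\subsection{Main results: $q$-Hahn weights and the masses}
At the last link the two signs $\ve=\pm1$ are the extreme cases of a family with $N$ free parameters, which play the part of the row parameters of \cite{Kor21}. Write $a_n=u_{r+1,n}$, and let $\eta_n$ for $n\equiv r+1$ be new parameters with $\eta_{n+2N}=t\eta_n$. Let $Z^{(r)}(\eta)$ be the series $Z^{(r)}$ in which the summand of $\lambda$ is multiplied by the observable
\[
\prod_n\br{v\,(V_{r,n}-V_{r,n+2})/\eta_n}.
\]

\begin{theo}\label{QTheo}
We have $Z^{(r)}(\eta)=\sQ(\eta)Z$, where, with $\delta_n=(\theta+p)_{r,n}-(\theta+p)_{r,n+2}$,
\[
\sQ(\eta)\,x^\theta=\sum_pC_r(\theta,p)\prod_n\frac{\br{a_n/\eta_n}_{p_{r,n}}\,\br{v\eta_n/u_{r,n+1}}_{\delta_n-p_{r,n}}}{\br{va_n/u_{r,n+1}}_{\delta_n}}\;x^{\theta+p}.
\]
\end{theo}

For $\eta=a$ the observable undoes the slide and $\sQ(a)=1$. If we take $\eta_j=a_{j+2}$ for one $j$, and $\eta_n=a_n$ for $n\not\equiv j\pmod{2N}$, then $Z^{(r)}(\eta)$ is $Z$ with the masses $a_j$ and $a_{j+2}$ exchanged. Together with the slide, this shows that the generators of the extended affine symmetric group permuting these masses act on $Z$ by explicit difference operators.

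\subsection{Layout of the paper}
Section \ref{localSect} contains three local relations between rational functions. In Section \ref{particleSect} we rewrite the coefficients of $Z$ and $Z^{(\sigma)}$, at special values of the parameters, as partition functions of a particle model. In Section \ref{proofSect} we apply the local relations to this model and prove the three theorems. Appendix \ref{app} makes the comparison with \cite{AHK3}.

\subsection{Notation}
We work over the field of rational functions in $v^{1/2}$, $t^{1/2}$ and $u_{s,n}^{1/2}$, and adjoin square roots of auxiliary variables when they appear. The coefficient of $x^\theta$ in a series $F$ is $[x^\theta]F$. It is zero if $\theta$ has a negative entry. We write $|\theta|=\sum_{s,m}\theta_{s,m}$. For $D\in\mathbb Z$ the symbol $\qb{q^D}{b}$ is the symmetric $q$-binomial coefficient, and it satisfies
\begin{equation}\label{pascal}
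\qb{q^{D+1}}{b}=v^{\mp b}\qb{q^D}{b}+v^{\pm(D+1-b)}\qb{q^D}{b-1}.
\end{equation}

\section{Local relations}\label{localSect}

\subsection{Splitting sums}
Set
\[
\zeta(w)=\frac{\br{w/q}}{\br w}=\frac{w-q}{v(w-1)},\qquad K(w)=\frac{\br{vw}}{\br{w/v}}=\frac{vw-1}{w-v}.
\]
Note that $K(w)K(1/w)=1$. For finite sets of variables write $\zeta(A,B)=\prod_{y\in A,z\in B}\zeta(z/y)$, and define $K(A,B)$ in the same way. For a function $\alpha$ write $\alpha(A)=\prod_{y\in A}\alpha(y)$. Given $\mathbf y=\{y_1,\dots,y_J\}$ and $\mathbf z=\{z_1,\dots,z_I\}$, define
\begin{align*}
\cL_p[\alpha,\beta]&=\sum_{A\subset\mathbf y,\ |A|=p}\alpha(A)\,\beta(\mathbf y\setminus A)\,\zeta(A,\mathbf y\setminus A)\,K(A,\mathbf z),\\
\cR_p[\alpha,\beta]&=\sum_{A\subset\mathbf z,\ |A|=p}\alpha(A)\,\beta(\mathbf z\setminus A)\,\zeta(A,\mathbf z\setminus A)\,K(\mathbf y,\mathbf z\setminus A).
\end{align*}
One should picture the variables on a line. In $\cL_p$ the set $\mathbf y$ is split into $p$ elements placed before $\mathbf z$ and $J-p$ placed after it. In $\cR_p$ the set $\mathbf z$ is split around $\mathbf y$. A pair $(y,z)$ contributes $K(z/y)$ exactly when $y$ comes first.

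We only use $\alpha=\beta=1$, or $\alpha,\beta$ both of the form $w\mapsto\br{\mathrm{const}\cdot w}$. A prime denotes the same sum with $y_1$ and $z_1$ removed, and a double prime the same sum with only $y_1$ removed.

\begin{lem}\label{resLem}
Regard $\cL_p$ and $\cR_p$ as functions of $y_1$.
\begin{enumerate}
\item Away from $0$ and $\infty$ their only singularities are simple poles at $y_1=z_i/v$. At $y_1=z_1/v$,
\[
\Res\cL_p=\varpi\,\alpha(y_1)\,\cL'_{p-1},\qquad\Res\cR_p=\varpi\,\beta(z_1)\,\cR'_p,
\]
with the same factor $\varpi=\Res K(z_1/y_1)\prod_{j\neq1}K(z_1/y_j)\prod_{i\neq1}K(z_i/y_1)$.
\item As $y_1\to0$ we have $\cR_p\to v^{I-p}\cR''_p$ and
\[
\cL_p=\alpha(y_1)\big(v^{I-J+p}\cL''_{p-1}+O(y_1)\big)+\beta(y_1)\big(v^p\cL''_p+O(y_1)\big).
\]
As $y_1\to\infty$ the same holds with the displayed powers of $v$ inverted and with errors $O(1/y_1)$.
\end{enumerate}
\end{lem}
\begin{proof}
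The sum $\cL_p$ is symmetric in $\mathbf y$ and has at most a simple pole along $y_1=y_j$, so it has none there. The pole at $z_1=vy_1$ comes from the terms of $\cL_p$ with $y_1\in A$ and from the terms of $\cR_p$ with $z_1\notin A$. At this point $\zeta(y_j/y_1)=K(z_1/y_j)$ and $\zeta(z_1/z_i)=K(z_i/y_1)$. Hence the factors involving $y_1$ or $z_1$ do not depend on the rest of $A$, and they give the stated residues. Part (2) follows from $\zeta(0)=K(\infty)=v$ and $\zeta(\infty)=K(0)=v^{-1}$.
\end{proof}

\subsection{Local relation: $q$-Hahn weights}
The first relation is the symmetrized form of \cite[Proposition 3.7]{Kor21}, whose three parameters are $q/c$, $v/a$ and $v/\eta$ in our notation. We give a direct proof.

\begin{prop}\label{hahnProp}
Let $I=0$, $\alpha(y)=\br{qy/c}$ and $\beta(y)=\br{vy/a}$. Then
\[
\prod_{j=1}^J\br{vy_j/\eta}=\sum_{p=0}^J\frac{\br{a/\eta}_p\,\br{v\eta/c}_{J-p}}{\br{va/c}_J}\;\cL_p[\alpha,\beta].
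\]
\end{prop}
\begin{proof}
By Lemma \ref{resLem}, after multiplication by $\prod y_j^{1/2}$ the left side and all the $\cL_p$ are symmetric polynomials of degree at most one in each variable. Such polynomials form a space of dimension $J+1$. For $0\leq p\leq J$ evaluate at
\[
\mathbf y=\{aq^i/v\}_{0\leq i<p}\cup\{cq^{-l}\}_{1\leq l\leq J-p}.
\]
Since $\beta(a/v)=\alpha(c/q)=\zeta(q)=0$, only the term with $A$ equal to the first of these two sets survives. So $\cL_{p'}$ vanishes at this point for $p'\neq p$, while a telescoping product gives
\[
\cL_p=\br{va/c}_p\prod_{l=1}^{J-p}\br{vcq^{-l-p}/a}=(-1)^{J-p}\br{va/c}_J.
\]
Thus the $\cL_p$ form a basis. The left side takes the value $(-1)^{J-p}\br{a/\eta}_p\br{v\eta/c}_{J-p}$ at the same point, which determines the coefficients.
\end{proof}

\subsection{Local relation: an arbitrary link}
At an inner link there are variables on both sides. The parameter $\eta$ is then lost, but the two limits $\eta\to0,\infty$ of Proposition \ref{hahnProp} survive. The identity belongs to the family of transformations studied in \cite{KN03}, \cite{Kaj04}.

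\begin{prop}\label{linkProp}
Let $\cL_p=\cL_p[\br{qy/c},\br{vy/a}]$ and $\cR_p=\cR_p[\br{qz/a},\br{vz/c}]$, and put
\[
X=(vq^{I-J}c/a)^{1/2},\qquad\pi_{\mathbf y}=\prod_{l=1}^J(q^ly_l/c)^{1/2},\qquad\pi_{\mathbf z}=\prod_{l=1}^I(q^lz_l/a)^{1/2}.
\]
Then for $\ve=\pm1$
\begin{equation}\label{linkEq}
\br{vc/a}_{I-J}\;\pi_{\mathbf y}^\ve\sum_p(-X)^{\ve p}\cL_p=(-1)^I\,\pi_{\mathbf z}^\ve\sum_p(-v/X)^{\ve p}\cR_p.
\end{equation}
\end{prop}
\begin{proof}
Inverting $v$ and all the variables preserves $\zeta$ and $K$, and it multiplies $\cL_p$, $\cR_p$, $\br{vc/a}_{I-J}$ by $(-1)^J$, $(-1)^I$, $(-1)^{I-J}$. So it suffices to treat $\ve=1$. Denote the two sides of \eqref{linkEq} by $L$ and $R$. For $J\geq1$ both are rational in $y_1$, and Lemma \ref{resLem} gives the following three facts.

First, both are bounded as $y_1\to\infty$. This is clear for $R$. In $L$ the term of order $y_1$ containing $\cL''_p$ is proportional to $(v/a)^{1/2}-Xc^{-1/2}v^{J-I}=0$.

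Second, the residues at $y_1=z_1/v$ are
\[
\Res L=-X(q^Jy_1/c)^{1/2}\varpi\br{vz_1/c}\,L',\qquad\Res R=-(q^Iz_1/a)^{1/2}\varpi\br{vz_1/c}\,R',
\]
and the two prefactors are equal.

Third, as $y_1\to0$ we have $(q^Jy_1/c)^{1/2}\br{qy_1/c}\to-v^{J-1}$ and $(q^Jy_1/c)^{1/2}\br{vy_1/a}\to-v^I/X$. Hence
\[
\pi_{\mathbf y}\sum_p(-X)^p\cL_p\to v^I\br{X^2}\,\pi''_{\mathbf y}\sum_p(-vX)^p\cL''_p.
\]
Removing $y_1$ replaces $X$ by $vX$, and $\br{vc/a}_{I-J}\br{X^2}=\br{vc/a}_{I-J+1}$. Therefore $L\to v^IL''$. Also $R\to v^IR''$.

If $I=0$ there are no poles, so $L=L''=\dots=1$. This says that $\pi_{\mathbf y}\sum_p(-X)^p\cL_p=\prod_{k=1}^J\br{vq^{-k}c/a}$. Exchanging $(\mathbf y,c)$ with $(\mathbf z,a)$ in this formula gives \eqref{linkEq} for $J=0$ and all $I$. For $J\geq1$, by induction on $J$ and symmetry in $\mathbf z$, the difference $L-R$ is a bounded rational function of $y_1$ without poles that vanishes at $0$. So it is zero.
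\end{proof}

\subsection{Local relation: propagation}
The last relation is the realization by rational functions of an identity between divided powers in \cite[Section 42.1]{Lus93}.

\begin{prop}\label{propProp}
For $\alpha=\beta=1$ and any $p\in\mathbb Z$,
\[
\cR_{I-p}=\sum_{p'}\qb{q^{I-J}}{p-p'}\cL_{p'}.
\]
\end{prop}
\begin{proof}
For $I=0$ the function $\cL_p$ has no poles. By Lemma \ref{resLem}(2) and \eqref{pascal} it then equals $\qb{q^J}{p}$. Exchanging $\mathbf y$ and $\mathbf z$ gives the claim for $J=0$.

Let $J\geq1$ and argue by induction. Both sides are bounded as $y_1\to\infty$. Their residues at $y_1=z_1/v$ are $\varpi$ times the two sides of the claim for $(I-1,J-1,p-1)$. Put $D=I-J$. As $y_1\to0$, the left side tends to
\[
v^p\cR''_{I-p}=v^p\sum_{p'}\qb{q^{D+1}}{p-p'}\cL''_{p'},
\]
and the right side tends to
\[
\sum_{p'}\left(v^{p'}\qb{q^D}{p-p'}+v^{D+1+p'}\qb{q^D}{p-p'-1}\right)\cL''_{p'}.
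\]
These agree by \eqref{pascal}.
\end{proof}

\section{The particle model}\label{particleSect}

In this section $\sigma$ and a degree bound $d$ are fixed. We describe the coefficients of $Z$ and $Z^{(\sigma)}$ with $|\theta|\leq d$.

\subsection{Specialization of the parameters}
Choose periodic integers $M_{s,n}$ with $M_{0,n}=M_{r+1,n}=0$ and
\begin{equation}\label{gaps}
M_{s,n}>M_{s^-,n+1}+d_1\qquad(1\leq s\leq r),
\end{equation}
where $d_1\geq d$ is sufficiently large in terms of $d$. Put $\gamma_{s,n}=u_{s,n}$ for $s=0,r+1$, and $\gamma_{s,n}=\gamma_{s^-,n+1}/v$ for $1\leq s\leq r$. Then specialize
\begin{equation}\label{spec}
u_{s,n}=\gamma_{s,n}\,q^{-M_{s,n}}.
\end{equation}
Thus the lower levels are tied to the masses $u_{0,n}$, and the upper levels to the masses $u_{r+1,n}$. The parameters $c_n=\gamma_{\sigma,n}$ and $a_n=\gamma_{\sigma+1,n}$ on the two sides of the link stay independent. A \emph{family} is a chain of sites $(s,n),(s^-,n+1),\dots$ running from the link to an end of the quiver. Ratios of $\gamma$'s from different families are not powers of $v$.

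At each site $(s,n)$ there are \emph{born} $M_{s,n}$ \emph{particles} of level $s$, numbered by $l=1,\dots,M_{s,n}$. Within one family we denote them by $(s,l)$. The \emph{value} of such a particle is
\[
z=\gamma_{s,n}\,q^{-1}h^{1-l},
\]
where $h$ is an auxiliary variable that will be set equal to $q$. At $h=q$ the value is the weight of the boxes in column $M_{s,n}+1-l$ of $\lambda^{s,n}$. We use the same letter for a particle and its value.

\subsection{Words, fillings and weights}
We use ordered periodic collections of \emph{cells}, called \emph{words} and denoted $\W_0,\dots,\W_{r+1}$.
\begin{itemize}
\item The word $\W_0$ has one cell for each site $(s,n)$ with $1\leq s\leq r$, located at position $n$.
\item The word $\W_{r+1}$ has the same cells, but every upper cell is moved to position $n+2$. It keeps its label $(s,n)$.
\item For lower $s\geq1$, the word $\W_s$ is $\W_0$ with an \emph{extra} cell of level $s$ at position $m$ for every gap $(s,m)$.
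\item For upper $s\leq r$, the word $\W_s$ is $\W_{r+1}$ with an extra cell at position $m+2$ for every gap $(s,m)$.
\end{itemize}
In both cases the extra cell is labeled $(s,m)$. Cells are ordered by position. At equal positions, an extra cell of level $s$ comes after the cell of level $s^-$ and before the cell of the other adjacent level. Only the relative order of cells of equal or adjacent levels will matter.

A \emph{filling} of a word places every particle in a cell of its own level, periodically. The \emph{vacuum} is the filling of $\W_0$ in which each particle sits where it was born. The \emph{weight} of a filling is the product of the following factors, taken over particles and pairs of particles modulo the period.

\emph{Pairs of the same level.} The factor is $\zeta(z'/z)$ if $z$ lies in an earlier cell than $z'$, and $1$ if they lie in the same cell. It is divided by its value in the vacuum.

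\emph{Pairs of adjacent levels.} Suppose that $z$ precedes $z'$ in the vacuum. The factor is $1$ if $z$ still precedes $z'$, and $K(z/z')$ otherwise.

\emph{Particles of the levels $\sigma$ and $\sigma+1$.} For $y$ of level $\sigma$ and $z$ of level $\sigma+1$ define $\psi_n(y)$ and $\chi_n(z)$ to be $1$ when $n$ is the place of birth, and extend them to all sites of the level by
\[
\psi_{n-1}=\psi_{n+1}\frac{\br{qy/c_{n+1}}}{\br{vy/a_n}},\qquad\chi_{n-1}=\chi_{n+1}\frac{\br{qz/a_{n+1}}}{\br{vz/c_n}}.
\]
In the words $\W_s$ with $s\leq\sigma$, a particle in the cell $(\sigma,n)$ or in the extra cell $(\sigma,n+1)$ contributes $\psi_n$, and a particle in the cell $(\sigma+1,n)$ contributes $\chi_n$. In the words with $s>\sigma$, a particle in the cell $(\sigma,n)$ contributes $\widetilde\psi_n=\psi_n/\br{vy/a_{n-1}}$. A particle in the cell $(\sigma+1,n)$ or in the extra cell $(\sigma+1,n+1)$ contributes $\widetilde\chi_n=\chi_n\br{vz/c_{n+1}}$.

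All but finitely many factors equal $1$. For $n\equiv\sigma+1$ the definitions give
\begin{equation}\label{oneParticle}
\begin{aligned}
\psi_{n-1}&=\widetilde\psi_{n+1}\br{qy/c_{n+1}},&\qquad\psi_{n+1}&=\widetilde\psi_{n+1}\br{vy/a_n},\\
\widetilde\chi_{n-2}&=\chi_n\br{qz/a_n},&\widetilde\chi_n&=\chi_n\br{vz/c_{n+1}}.
\end{aligned}
\end{equation}

\begin{lem}\label{supportLem}
The weight of any filling of any word is regular at $h=q$. Its value there is zero unless, in every family,
\begin{enumerate}
\item $(s,l)$ does not come after $(s,l+1)$;
\item $(s,l)$ comes before $(s^-,l)$;
\item no particle comes before the cell where it was born.
\end{enumerate}
Here (1) and (2) are required whenever both particles exist.
\end{lem}
\begin{proof}
We treat the lower levels, the upper ones being symmetric. The factors that are zero or infinite at $h=q$ are exactly the following.
\begin{itemize}
\item[(a)] If $(s,l)$ comes after $(s-1,l)$, there is a factor $K(1/v)$, which vanishes identically in $h$.
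\item[(b)] If $(\sigma,1)$ comes before its cell of birth $(\sigma,n)$, its one-particle factor contains $\br{qy/c_n}$, which vanishes identically in $h$.
\item[(c)] If $(s,l)$ comes after $(s,l+1)$, there is a factor $\zeta(h)$, with a simple zero.
\item[(d)] If $(s,l)$ comes after $(s-1,l+1)$, there is a factor $K(h/v)$, with a simple pole.
\end{itemize}
We may assume that (a) and (b) do not occur. If (d) occurs at $(s,l)$, then the particles appear in the order
\[
(s,l+1),\ (s-1,l+1),\ (s,l),\ (s-1,l),
\]
so (c) occurs at both $(s,l)$ and $(s-1,l)$. Hence, for a fixed family and a fixed $l$, every level with a pole also has a zero, and the smallest level with a zero has no pole. The weight is therefore regular, and it vanishes at $h=q$ as soon as (c) occurs. This proves (1) and (2).

Condition (3) holds for $(\sigma,1)$ by (b), and then for all $(\sigma,l)$ by (1). It passes from level $s$ to level $s-1$ by (2), because the first cell of level $s-1$ after the cell $(s,n)$ is $(s-1,n+1)$.
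\end{proof}

The \emph{heights} of a filling are the integers $\theta_{s,m}$ defined as follows. Among the particles of level $s$, count those born to the left of $m$ whose cell has a label $\geq m$, and subtract the number of those born to the right of $m$ whose cell has a label $<m$. The cell $(s,n)$, together with the extra cell $(s,n-1)$ if it is present, then holds
\begin{equation}\label{occupation}
k_{s,n}(\theta)=M_{s,n}+\theta_{s,n-1}-\theta_{s,n+1}\quad\text{particles, and}\quad q^{k_{s,n}(\theta)}=\gamma_{s,n}/U_{s,n}(\theta).
\end{equation}
Let $\Omega_s(\theta,p)$ be the sum of the weights at $h=q$ over the fillings of $\W_s$ that have heights $\theta$ and $p_m$ particles in the extra cell $(s,m)$. For $s=0,r+1$ only $p=0$ occurs, and we write $\Omega_0(\theta)$ and $\Omega_{r+1}(\theta)$. By Lemma \ref{supportLem}(3) these sums are finite, and they vanish unless $\theta\geq0$ and $0\leq p_m\leq\theta_{s,m}$.

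\subsection{Comparison with the Laumon function}

\begin{prop}\label{modelProp}
For $|\theta|\leq d$ the coefficients $[x^\theta]Z$ and $[x^\theta]Z^{(\sigma)}$ are regular at \eqref{spec}, and there
\[
\Omega_0(\theta)=[x^\theta]Z,\qquad\Omega_{r+1}(\theta)=\Omega_{r+1}(0)\,[x^\theta]Z^{(\sigma)},\qquad\Omega_{r+1}(0)\neq0.
\]
\end{prop}
\begin{proof}
For $|\theta(\lambda)|\leq d$, each monomial of $\X(\lambda)$ is a ratio of two $u$'s of equal or adjacent levels times a power of $v$ bounded in terms of $d$. If $d_1$ is large, none of these monomials specializes to $1$. So $\br{\X(\lambda)}$ is regular and equals the bracket of the specialized character.

Given $\lambda$, place the particle of a column of length $i$ of $\lambda^{s,n}$ in the cell $(s,n+2i)$ of $\W_0$. The heights of this filling are $\theta(\lambda)$. By \eqref{gaps}, all particles $(s,l)$ with $l\leq M_{s^-,n+1}$ stay where they were born. Hence none of the factors (a)--(d) occurs. Conversely, every filling of $\W_0$ with heights $\theta$ that satisfies the conditions of Lemma \ref{supportLem} arises in this way. It remains to prove that the weight of the filling is $\br{\X(\lambda)}$. Both equal $1$ for the empty configuration, so we compare their changes when one box is added.

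Add a box of weight $z$ to the gap $(s,m)$, so that the particle $z$ moves from $(s,m-1)$ to $(s,m+1)$. Then $S_{s,m\pm1}$ changes by $\pm(1-q)z$. In \eqref{Xdef} this change is paired with $V^*_{s-1,m+1}-V^*_{s-1,m-1}$ and with $V^*_{s,m}-V^*_{s,m-2}$. Expressing these differences through $S^*$, we find that $\X$ increases by
\begin{equation}\label{increment}
\frac{S_{s+1,m}}{vz}+vz\,S^*_{s-1,m}-\frac{S^{\mathrm{old}}_{s,m+1}}{qz}-z\,(S^{\mathrm{new}}_{s,m-1})^*.
\end{equation}
At $h=q$ we have $S_{s,n}=\gamma_{s,n}+(1-q)Y_{s,n}$, where $Y_{s,n}$ is the sum of the values in the cell $(s,n)$. The $Y$-terms of \eqref{increment} contribute to the bracket
\begin{itemize}
\item $K(z/z')$ for each $z'$ in the cells $(s\pm1,m)$,
\item $\zeta(z'/z)^{-1}$ for each $z'$ already in the cell $(s,m+1)$,
\item $\zeta(z/z')$ for each $z'$ remaining in the cell $(s,m-1)$.
\end{itemize}
These are exactly the changes of the pair factors. None of them is singular, since neither of the two fillings has a singular factor. The $\gamma$-terms contribute
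\[
\frac{\br{vz/\gamma_{s+1,m}}\,\br{vz/\gamma_{s-1,m}}}{\br{qz/\gamma_{s,m+1}}\,\br{z/\gamma_{s,m-1}}},
\]
whose denominator is nonzero. Since $\gamma_{s,n}=\gamma_{s^-,n+1}/v$, this ratio equals $\psi_{m+1}/\psi_{m-1}$ for $s=\sigma$, equals $\chi_{m+1}/\chi_{m-1}$ for $s=\sigma+1$, and equals $1$ otherwise. This proves the first identity.

For $Z^{(\sigma)}$ the upper cells and their parameters are moved by two positions, as in $\W_{r+1}$. The same computation applies, with the two nontrivial ratios replaced by
\[
\frac{\br{vy/a_{m-2}}}{\br{qy/c_{m+1}}}=\frac{\widetilde\psi_{m+1}}{\widetilde\psi_{m-1}},\qquad\frac{\br{vz/c_{m+2}}}{\br{qz/a_{m+1}}}=\frac{\widetilde\chi_{m+1}}{\widetilde\chi_{m-1}}.
\]
Finally, $\Omega_{r+1}(0)$ is the weight of a single filling, which has none of the factors (a)--(d).
\end{proof}

\section{The difference equations}\label{proofSect}

\subsection{Proof of Theorem \ref{slideTheo}}
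We compare the words along the chain
\[
\W_0\leftarrow\W_1\leftarrow\dots\leftarrow\W_\sigma\ \longleftrightarrow\ \W_{\sigma+1}\rightarrow\dots\rightarrow\W_r\rightarrow\W_{r+1}.
\]
The middle arrow is Proposition \ref{linkProp}, and the others are Proposition \ref{propProp}.

Each arrow is treated in the same way. We cut both words into short segments and fix the set of particles in each segment and in each remaining cell. Factors involving particles from different segments do not depend on the arrangement inside the segments. The sum over these arrangements is therefore a product of $N$ finite sums, one for each segment in a period, and we apply a local relation to each of them with $h$ generic. By Lemma \ref{supportLem} we may then put $h=q$. Only finitely many terms remain nonzero, and we add them up.

The pair factors of Section \ref{particleSect} differ from those of Section \ref{localSect} by their values in the vacuum. These are nonzero constants, the same for all words. Indeed, the only ones different from $1$ involve particles of different families.

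\medskip\noindent\textbf{Step 1.}
We remove the extra cells one level at a time. Let $1\leq s\leq r$, and regard $p=(p_m)$ as an array supported on level $s$. We claim that
\begin{equation}\label{stepOne}
\Omega_s(\theta,p)=\sum_{p'}\prod_m\qb{U_{s^-,m}(\theta)\big/vU_{s,m-1}(\theta-p)}{p_m-p'_{m-1}}\;\Omega_{s^-}(\theta-p,p').
\end{equation}
The segments of $\W_s$ and $\W_{s^-}$ attached to the gap $(s,m)$ are, respectively,
\[
(s,m-1),\ (s^-,m),\ (s,m)^{\mathrm{extra}}\qquad\text{and}\qquad(s^-,m-1)^{\mathrm{extra}},\ (s,m-1),\ (s^-,m).
\]
If $s^-\in\{0,r+1\}$, the cells of level $s^-$ are absent and $p'=0$. By our rule for equal positions, all other cells of the neighboring levels are ordered in the same way relative to the two segments. The cells of a given level in these segments carry the same one-particle factor, if they carry one.

Let $\mathbf z$ and $\mathbf y$ be the particles of levels $s$ and $s^-$ in the segment. The sum over the first segment is $\cR_{I-p_m}$, and the sum over the second is $\cL_{p'_{m-1}}$. Passing from the first to the second lowers $\theta_{s,m}$ by $p_m$ and preserves the other heights. So $I=k_{s,m-1}(\theta-p)$ and $J=k_{s^-,m}(\theta)$. By \eqref{occupation} and $\gamma_{s,m-1}=\gamma_{s^-,m}/v$,
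\[
q^{I-J}=U_{s^-,m}(\theta)\big/vU_{s,m-1}(\theta-p).
\]
Thus \eqref{stepOne} follows from Proposition \ref{propProp}.

Iterate \eqref{stepOne} from the link to each end of the quiver. The binomial coefficients multiply to $C_\sigma$, and Proposition \ref{modelProp} gives, for $|\theta|\leq d$,
\begin{equation}\label{twoSides}
\begin{aligned}
\sum_p\prod_n(-X_n(\theta))^{\ve p_n}\,\Omega_\sigma(\theta,p)&=[x^\theta]\,\sA^\ve_\sigma Z,\\
\sum_p\prod_n(-v/X_n(\theta))^{\ve p_{n-1}}\,\Omega_{\sigma+1}(\theta,p)&=\Omega_{r+1}(0)\,[x^\theta]\,\sB^\ve_\sigma Z^{(\sigma)}.
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Step 2.}
Now we cross the link. For $n\equiv\sigma+1$ the segments of $\W_\sigma$ and $\W_{\sigma+1}$ are, respectively,
\[
(\sigma,n)^{\mathrm{extra}},\ (\sigma+1,n),\ (\sigma,n+1)\qquad\text{and}\qquad(\sigma+1,n-1)^{\mathrm{extra}},\ (\sigma,n+1),\ (\sigma+1,n).
\]
If $\sigma=0$ or $\sigma=r$, the cells of level $0$ or $r+1$ are absent. In both words the lower particles of this segment lie between the cells $(\sigma-1,n)$ and $(\sigma-1,n+2)$. Its upper particles lie between $(\sigma+2,n-1)$ and $(\sigma+2,n+1)$. The heights depend only on the assignment of particles to the segments and to the other cells.

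Let $\mathbf y$ and $\mathbf z$ be the lower and upper particles of the segment, so that $J=k_{\sigma,n+1}(\theta)$ and $I=k_{\sigma+1,n}(\theta)$. By \eqref{oneParticle} we can extract the common factor $\widetilde\psi_{n+1}(\mathbf y)\chi_n(\mathbf z)$. The sums over the two segments are then exactly the $\cL_{p_n}$ and $\cR_{p_{n-1}}$ of Proposition \ref{linkProp}, with $c=c_{n+1}$ and $a=a_n$. By \eqref{occupation} the parameter $X$ equals $X_n(\theta)$.

We now compute the product of the prefactors in \eqref{linkEq} over one period, at $h=q$. The sum of the $I$'s does not depend on $\theta$, so the sign is constant. Next,
\[
\br{vc/a}_{I-J}=\br{vc/a}_{M_{\sigma+1,n}-M_{\sigma,n+1}}\,\br{X_n(0)^2}_{e_n(\theta)},
\]
so these factors give $\Gamma_\sigma(\theta)$ times a nonzero constant.

The product $\prod_n\pi_{\mathbf y}^2$ equals $1$ in the vacuum. A particle crossing the gap $(\sigma,m)$ multiplies $y/c$ by $c_{m-1}/c_{m+1}$. Put $\delta_n=\theta_{\sigma,n-1}-\theta_{\sigma,n+1}$ for $n\equiv\sigma$. Using $\sum_n\delta_n=0$ and $q^{M_{\sigma,n}}=c_n/u_{\sigma,n}$, we get
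\[
\prod_n\pi_{\mathbf y}^2=\prod_m\left(\frac{c_{m-1}}{c_{m+1}}\right)^{\theta_{\sigma,m}}\prod_{n\equiv\sigma}\left(\frac{c_n}{u_{\sigma,n}}\right)^{\delta_n}q^{\delta_n^2/2}=\tau_\sigma(\theta).
\]
In the same way $\prod_n\pi_{\mathbf z}^2=\tau_{\sigma+1}(\theta)$. Combining \eqref{linkEq} with \eqref{twoSides}, we obtain
\[
\Gamma_\sigma(\theta)\,\tau_\sigma(\theta)^{\ve/2}\,[x^\theta]\,\sA^\ve_\sigma Z=\mathrm{const}\cdot\tau_{\sigma+1}(\theta)^{\ve/2}\,[x^\theta]\,\sB^\ve_\sigma Z^{(\sigma)},
\]
with a constant independent of $\theta$. The case $\theta=0$ shows that the constant is $1$. So \eqref{slideEq} holds in degrees at most $d$ under the specialization \eqref{spec}.

\medskip\noindent\textbf{Step 3.}
It remains to remove the specialization. Fix $\theta$ and take $d=|\theta|$. The coefficient of $x^\theta$ in the difference of the two sides of \eqref{slideEq} is a rational function of the $u^{1/2}_{s,n}$ with $1\leq s\leq r$. It is regular and vanishes at every point \eqref{spec}. The $rN$ differences $M_{s,n}-M_{s^-,n+1}$ can be chosen independently among all large integers, and $v$ is an indeterminate. So these points are Zariski dense, and the function is zero. \qed

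\subsection{Proof of Theorem \ref{mainTheo}}
Equation \eqref{slideEq} with $\ve=1$ gives $Z^{(\sigma)}=(\sB^+_\sigma)^{-1}\Gamma_\sigma\sD_\sigma\sA^+_\sigma Z$. Substituting this into the equation with $\ve=-1$ proves (1).

For (2), note that $\sH_\sigma x^\theta=\sD_\sigma(\theta)^2x^\theta+(\text{terms of higher degree})$. Suppose that the difference of two solutions is nonzero, and let $x^\theta$ be a monomial of lowest degree in it. Then $\theta\neq0$ and $\tau_\sigma(\theta)=\tau_{\sigma+1}(\theta)$ for all $\sigma$. Hence $\tau_s(\theta)=1$ for all $s$. The dependence on $u$ forces $\theta_{s,m}$ to be independent of $m$, and then $\tau_s(\theta)=t^{-\theta_{s,m}}$ forces $\theta=0$, a contradiction.

For (3), indicate the dependence on the parameters $u$. Fix an array $\theta^0\geq0$ and put $u'_{s,n}=U_{s,n}(\theta^0)$. The definitions give
\begin{gather*}
U_{s,n}(\theta^0+\theta;u)=U_{s,n}(\theta;u'),\qquad\tau_s(\theta^0+\theta;u)=\tau_s(\theta^0;u)\,\tau_s(\theta;u'),\\
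\Gamma_\sigma(\theta^0+\theta;u)=\Gamma_\sigma(\theta^0;u)\,\Gamma_\sigma(\theta;u').
\end{gather*}
The operators $\sA^\pm_\sigma$ and $\sB^\pm_\sigma$ depend on $u$ only through $U$. Therefore
\[
\sH_\sigma(u)\circ x^{\theta^0}=\sD_\sigma(\theta^0)^2\;x^{\theta^0}\circ\sH_\sigma(u').
\]
By (1), the series $x^{\theta^0}Z(x;u')$ is an eigenvector of every $\sH_\sigma(u)$, with eigenvalue $\tau_\sigma(\theta^0)/\tau_{\sigma+1}(\theta^0)$. As $\theta^0$ varies, these series form a topological basis of the space of formal power series. So the $\sH_\sigma$ are simultaneously diagonal, and the product of their eigenvalues is $\tau_0/\tau_{r+1}=1$. \qed

\subsection{Proof of Theorem \ref{QTheo}}
Take $\sigma=r$, so that there are no upper particles. Multiply the weight of each filling of $\W_{r+1}$ by $\br{vy/\eta_n}$ for every particle $y$ in the cell $(r,n+1)$, with $n$ running over one period. At $h=q$ the sum $Y_{r,n+1}$ differs from its vacuum value by $V_{r,n}-V_{r,n+2}$. So, by Proposition \ref{modelProp}, the sum over the fillings with heights $\theta$ becomes a nonzero constant times $[x^\theta]Z^{(r)}(\eta)$.

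In Step 2 use Proposition \ref{hahnProp} in place of Proposition \ref{linkProp}. By \eqref{oneParticle} the same sum equals
\[
\sum_p\prod_n\frac{\br{a_n/\eta_n}_{p_n}\,\br{v\eta_n/c_{n+1}}_{J_n-p_n}}{\br{va_n/c_{n+1}}_{J_n}}\;\Omega_r(\theta,p),\qquad J_n=M_{r,n+1}+\theta_{r,n}-\theta_{r,n+2}.
\]
For $M=M_{r,n+1}$ and any $w$ and $k$ we have $\br{w/c_{n+1}}_{M+k}=\br{w/c_{n+1}}_M\br{w/u_{r,n+1}}_k$. Together with \eqref{stepOne}, this turns the last sum into a constant times $[x^\theta]\sQ(\eta)Z$. The two constants agree, as the case $\theta=0$ shows. Step 3 applies without change. \qed

\appendix
\section{Appendix: the case of one gauge node}\label{app}

Let $r=\sigma=1$. We use the parameters $b_i,d_i,\bar d_i,\kappa$ of \cite{AHK3}, with $i$ taken modulo $N$, and we write $\xi_i$ for the variables called $x_i$ there. Put $\varphi(w)=(w;q)_\infty$, $\vartheta_i=\xi_i\partial_{\xi_i}$, $\Delta=\sum_i\vartheta_i(\vartheta_i-\vartheta_{i+1})$ and $\mathsf T=\prod_i(\kappa b_i/b_{i+1})^{\vartheta_i}$. Normal ordering, denoted by colons, places the $\vartheta_i$ to the right of the $\xi_i$. With the Hamiltonian in its normal ordered form, \cite[Conjecture 1.6]{AHK3} states that the affine Laumon function $\Psi$ satisfies
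\begin{equation}\label{AHKeq}
{:}\prod_i\frac{\varphi(\bar d_i\xi_i)}{\varphi(q^{\vartheta_{i-1}-\vartheta_i}\xi_i)}{:}\;q^{-\Delta/2}\Psi={:}\prod_i\frac{\varphi(d_i\bar d_iq^{\vartheta_i-\vartheta_{i-1}}\xi_i)}{\varphi(d_i\xi_i)}{:}\;q^{\Delta/2}\,\mathsf T\,\Psi.
\end{equation}
By the standard product formula for the Nekrasov factors, $\Psi$ is our $Z$ with $t=\kappa^{-N}$ and
\[
u_{1,2i-1}=b_i\kappa^{-i},\qquad u_{0,2i}=\frac{vu_{1,2i-1}}{\bar d_i},\qquad u_{2,2i}=\frac{vu_{1,2i-1}}{d_i},\qquad x_{1,2i}=\left(\frac{b_{i+1}d_i\bar d_i}{q\kappa b_i}\right)^{1/2}\xi_i.
\]
Write $\theta_i=\theta_{1,2i}$ and $p_i=p_{1,2i}$. Here $\sB_1^\pm=1$, and the diagonal operator $\tau_1$ is $q^\Delta\mathsf T$. So the equation $\sH_1Z=Z$ reads
\begin{equation}\label{ourEq}
\sA_1^-Z=(\tau_1\sA_1^+\tau_1^{-1})\,q^\Delta\,\mathsf TZ.
\end{equation}
Put $w_i=q^{\theta_{i-1}-\theta_i}/\bar d_i$. The entries of the operators are computed from
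\begin{gather*}
C_1(\theta,p)=\prod_i\qb{w_i}{p_i},\qquad\qb wp=w^{-p/2}v^{p^2}\frac{(wq^{1-p};q)_p}{(q;q)_p},\qquad X_{2i}(\theta)^2=\frac{d_ib_{i+1}}{\kappa b_i}\,q^{\theta_{i+1}-\theta_i},\\
\Delta(\theta+p)-\Delta(\theta)=\sum_ip_i\big((\theta+p)_i-(\theta+p)_{i+1}\big)+\sum_ip_i(\theta_i-\theta_{i-1}).
\end{gather*}
These formulas and the $q$-binomial theorem give
\[
q^{-\Delta/2}\sA_1^-q^{\Delta/2}\,\xi^\theta=\xi^\theta\prod_i\sum_{p\geq0}(-\bar d_i\xi_i)^pq^{\binom p2}\frac{(w_iq^{1-p};q)_p}{(q;q)_p}=\xi^\theta\prod_i\frac{\varphi(\bar d_i\xi_i)}{\varphi(q^{\theta_{i-1}-\theta_i}\xi_i)}.
\]
They also show that the entries of $\tau_1\sA_1^+\tau_1^{-1}$ are those of $\sA_1^-$ multiplied by $\prod_i(d_iq^{\theta_i-\theta_{i-1}})^{p_i}$. This rescales $\xi_i$ by $d_iq^{\theta_i-\theta_{i-1}}$ in the last product. Multiplying \eqref{ourEq} by $q^{-\Delta/2}$ therefore gives \eqref{AHKeq}.

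\end{document}
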